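\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Refl}{Refl}
\newcommand{\DSR}{\mathrm{DSR}}
\newcommand{\sDSR}{\mathrm{sDSR}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title[Squares of infinite width and simultaneous reflection]{Square sequences of infinite width and simultaneous stationary reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{square principles, stationary reflection, walks on ordinals}
\subjclass[2020]{03E05, 03E35}

\begin{abstract}
Let $\kappa<\lambda$ be uncountable cardinals, with $\lambda$ regular. We prove that, if $\square(\lambda,{<}\kappa)$ holds, then there is a regular $\theta<\kappa$ such that every stationary subset of $\lambda$ has $\theta$ stationary subsets that do not reflect simultaneously. This is optimal and answers two questions of Hayut and Lambie-Hanson.
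\end{abstract}
\maketitle

\section{Introduction}

Square principles and stationary reflection pull in opposite directions. A square sequence is a system of local choices that cannot be assembled into a global one, while reflection asserts that a global property of a set is already visible at a smaller ordinal. Each comes in a hierarchy: one can allow more clubs on each level of the sequence, and one can ask more sets to reflect at the same point. For the weakenings of Jensen's square, the interaction of the two hierarchies was studied by Cummings, Foreman, and Magidor \cite{CFM}. For the weakenings of Todorcevic's square, it was studied by Hayut and Lambie-Hanson \cite{HLH}, who found the point at which they become incompatible for finite widths and, under additional hypotheses, for infinite regular widths. Here we remove the additional hypotheses and also settle the case of singular width.

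Undefined terms are as in \cite{Jech}. For a set of ordinals $X$, we write $\acc(X)$ for the set of nonzero $\beta<\sup(X)$ such that $\sup(X\cap\beta)=\beta$. Thus $\acc(\lambda)$ is the set of nonzero limit ordinals below a cardinal $\lambda$. The set of $\alpha\in\acc(\lambda)$ of cofinality $\kappa$ is denoted by $S^\lambda_\kappa$, and $S^\lambda_{\leq\kappa}$, $S^\lambda_{>\kappa}$, and $S^\lambda_{\geq\kappa}$ are defined similarly. Throughout the paper, $\lambda$ is a regular, uncountable cardinal.

The two hierarchies are defined as follows.

\begin{defn}
A \emph{coherent sequence of length $\lambda$} is a sequence $\CC=\langle\CC_\alpha\mid\alpha\in\acc(\lambda)\rangle$ such that:
\begin{enumerate}
\item each $\CC_\alpha$ is a nonempty set of clubs in $\alpha$;
\item if $C\in\CC_\alpha$ and $\beta\in\acc(C)$, then $C\cap\beta\in\CC_\beta$.
\end{enumerate}
A \emph{thread} through $\CC$ is a club $D\subseteq\lambda$ with $D\cap\alpha\in\CC_\alpha$ for all $\alpha\in\acc(D)$. If $\CC$ has no thread and $|\CC_\alpha|<\kappa$ for all $\alpha$, then $\CC$ is a \emph{$\square(\lambda,{<}\kappa)$-sequence}. The principle $\square(\lambda,{<}\kappa)$ says that such a sequence exists, and $\square(\lambda,\mu)$ abbreviates $\square(\lambda,{<}\mu^+)$.
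\end{defn}

\begin{defn}
A stationary set $S\subseteq\lambda$ \emph{reflects at} $\gamma<\lambda$ if $\cf(\gamma)>\omega$ and $S\cap\gamma$ is stationary in $\gamma$. A family of stationary sets \emph{reflects simultaneously} if all of its members reflect at one and the same ordinal. $\Refl({<}\kappa,S)$ says that every family of fewer than $\kappa$ stationary subsets of $S$ reflects simultaneously, and $\Refl(\theta,S)$ abbreviates $\Refl({<}\theta^+,S)$.
\end{defn}

A coherent sequence is \emph{full} if there are unboundedly many $\alpha<\lambda$ such that $\alpha\in\bigcup_{C\in\CC_\beta}\acc(C)$ for club many $\beta<\lambda$. The starting point of this paper is the following.

\begin{thm}[{\cite[Theorems 2.8, 2.13, and 2.18]{HLH}}]\label{thm:HLH}
Let $S\subseteq\lambda$ be stationary, and let $\kappa<\lambda$ be an uncountable cardinal.
\begin{enumerate}
\item If $\square(\lambda,{<}\omega)$ holds, then $\Refl(2,S)$ fails.
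\item If $\square(\lambda,{<}\kappa)$ holds and $S\subseteq S^\lambda_{\geq\kappa}$, then $\Refl({<}\kappa,S)$ fails.
\item If there is a full $\square(\lambda,{<}\kappa)$-sequence, then $\Refl({<}\kappa,S)$ fails.
\end{enumerate}
\end{thm}

Hayut and Lambie-Hanson asked whether $\square(\lambda,{<}\kappa)$ alone implies the failure of $\Refl({<}\kappa,S)$ for every stationary $S$ \cite[Question 1]{HLH} and, in particular, whether $\square(\omega_2,\omega)$ is consistent with $\Refl(\omega,S^{\omega_2}_\omega)$ \cite[Question 2]{HLH}. They noted that it would suffice to derive a full sequence from an arbitrary one. This cannot be done in general: as explained in \cite{LHRZ}, in a model of Susice \cite{Susice} the principle $\square(\omega_2,\omega)$ holds but has no full witness.

Later work obtained the failure of square from stronger forms of reflection. Fuchs \cite[Theorem 3.4]{Fuchs} proved that the diagonal reflection principle $\DSR({<}\kappa,S)$, for any stationary $S\subseteq\lambda$, refutes $\square(\lambda,{<}\kappa)$. Fuchs and Lambie-Hanson \cite[Theorem 2.1]{FLH} weakened the hypothesis to a principle they call $\sDSR({<}\kappa,S)$. Both principles concern matrices of $\lambda$ many stationary sets, and both are in general strictly stronger than $\Refl({<}\kappa,S)$ \cite{FLH}.

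Our main theorem answers the first question positively and the second negatively.

\begin{thm}\label{thm:main}
Suppose $\kappa<\lambda$ is uncountable and $\square(\lambda,{<}\kappa)$ holds. Then there is an infinite regular cardinal $\theta<\kappa$ such that $\Refl(\theta,S)$ fails for every stationary $S\subseteq\lambda$.
\end{thm}

The theorem gives more than was asked. The cardinal $\theta$ does not depend on $S$. Moreover, since $\theta$ is regular, if $\mu$ is singular and $\mu^+<\lambda$, then $\square(\lambda,\mu)$ refutes not only $\Refl(\mu,S)$ but $\Refl({<}\mu,S)$; this strengthens clauses (2) and (3) of Theorem \ref{thm:HLH} even under their own hypotheses. The theorem also applies to $\square(\mu^+,{<}\mu)$ for singular $\mu$, which is the setting of \cite[Question 4]{HLH}. No further improvement of the bound is possible, because $\square(\lambda,\theta)$ is consistent with $\Refl({<}\theta,S)$ for regular $\theta$ \cite[Theorem 4.11]{HLH}.

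For countable width we obtain a stronger failure of reflection.

\begin{thm}\label{thm:countable}
Suppose $\lambda\geq\omega_2$ and $\square(\lambda,\omega)$ holds. Then every stationary $S\subseteq\lambda$ can be partitioned into stationary sets $\langle S_n\mid n<\omega\rangle$ so that only finitely many of them reflect at any given ordinal.
\end{thm}

In the proof of Theorem \ref{thm:HLH}(2), the assumption on $S$ ensures that $\bigcap\CC_\beta$ is a club in $\beta$ for each $\beta\in S$. When $\cf(\beta)$ is small, this intersection may be empty. We instead fix an ordinal $\xi<\beta$ of large cofinality, walk down to $\xi$ from every member of $\CC_\beta$, and bound below $\xi$ all the clubs used in these walks that do not accumulate at $\xi$.

Section \ref{sec:prelim} collects what we need about threads and walks. In Section \ref{sec:zfc}, we prove Theorems \ref{thm:main} and \ref{thm:countable}, the former in a local form in which the width is restricted only at points of $S$. In Section \ref{sec:consistency}, we combine Theorem \ref{thm:main} with the forcing results of \cite{HLH} to determine exactly how much simultaneous reflection is compatible with $\square(\lambda,{<}\kappa)$. Section \ref{sec:questions} contains two questions.

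\section{Combinatorial preliminaries}\label{sec:prelim}

In this section and the next, $\CC=\langle\CC_\alpha\mid\alpha\in\acc(\lambda)\rangle$ is a coherent sequence, with no restriction on its width unless one is stated. For a cardinal $\kappa$, let
\[
\Sigma_\kappa=\{\beta\in\acc(\lambda)\mid |\CC_\beta|<\kappa\}.
\]
Let $T=\bigcup_{\alpha\in\acc(\lambda)}\CC_\alpha$. For $t,u\in T$, write $t\sqsubseteq u$ if $t=u\cap\sup(t)$. Then $(T,\sqsubseteq)$ is a tree, and the union of any chain of size $\lambda$ in $T$ is a thread through $\CC$. Note also that $u\cap\gamma\in\CC_\gamma$ whenever $u\in T$, $\gamma\in\acc(\lambda)$, and $u\cap\gamma$ is unbounded in $\gamma$.

\begin{defn}
Let $\mathcal{S}$ be a family of subsets of $\lambda$, and let $F\subseteq\lambda$.
\begin{enumerate}
\item $\CC$ \emph{avoids} $\mathcal{S}$ if, for every $C\in T$, there is $A\in\mathcal{S}$ such that $A\cap\acc(C)=\emptyset$.
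\item $F$ is \emph{covered} if $F\subseteq\acc(D)$ for some $D\in T$.
\item $F$ is \emph{piecewise covered} if there is a finite $e\subseteq\lambda$ such that $F\cap I$ is covered for every interval of ordinals $I$ disjoint from $e$.
\end{enumerate}
\end{defn}

If $\cf(\gamma)>\omega$ and $C\in\CC_\gamma$, then $\acc(C)$ is a club in $\gamma$. Therefore a family of stationary sets avoided by $\CC$ does not reflect simultaneously.

\subsection{Finding threads}
All of our threads come from a theorem of Kurepa.

\begin{lem}[\cite{Kurepa}; see also {\cite[Lemma 2.2]{HLH}}]\label{lem:kurepa}
If $\kappa<\lambda$ is a cardinal, then every tree of height $\lambda$ whose levels have size less than $\kappa$ has a cofinal branch.
\end{lem}

The next three lemmas are local versions of Corollary 2.6, Lemma 2.10, and Claim 2.19 of \cite{HLH}, respectively. The arguments are essentially the ones given there, and we include them because our hypotheses differ.

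\begin{lem}\label{lem:thread}
Suppose $\kappa<\lambda$, $H\subseteq\Sigma_\kappa$ is unbounded in $\lambda$, and, for every $\delta\in H$, there is $u\in\CC_\delta$ with $H\cap\delta\subseteq\acc(u)$. Then $\CC$ has a thread.
\end{lem}

\begin{proof}
Let $\langle\delta_i\mid i<\lambda\rangle$ enumerate $H$ in increasing order, and let $U_i$ be the set of $u\in\CC_{\delta_i}$ with $H\cap\delta_i\subseteq\acc(u)$. Then $0<|U_i|<\kappa$. If $j<i$ and $u\in U_i$, then $u\cap\delta_j\in U_j$. Hence $U_i$ is the $i^{\mathrm{th}}$ level of the tree $(\bigcup_{i<\lambda}U_i,\sqsubseteq)$, and Lemma \ref{lem:kurepa} gives a chain of size $\lambda$.
\end{proof}

\begin{lem}\label{lem:finite}
Suppose $\kappa<\lambda$, $H\subseteq\lambda$ is unbounded, and $B\subseteq\Sigma_\kappa\cap\acc(H)$ is stationary. Suppose that, for every $\epsilon\in B$, some final segment of $H\cap\epsilon$ is contained in the union of finitely many members of $\CC_\epsilon$. Then $\CC$ has a thread.
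\end{lem}

\begin{proof}
For $\epsilon\in B$, choose $\mathcal{D}_\epsilon\subseteq\CC_\epsilon$ of least size such that $H\cap(\zeta_\epsilon,\epsilon)\subseteq\bigcup\mathcal{D}_\epsilon$ for some $\zeta_\epsilon<\epsilon$. This set is finite and nonempty. By Fodor's Lemma, there are $k$, $\zeta$, and a stationary $B'\subseteq B$ such that $|\mathcal{D}_\epsilon|=k$ and $\zeta_\epsilon=\zeta$ for all $\epsilon\in B'$.

Let $\delta<\epsilon$ be in $B'$. If $u\in\mathcal{D}_\epsilon$ and $\delta\notin\acc(u)$, then $u\cap\delta$ is bounded in $\delta$. Since $\zeta<\delta$, it follows that
\[
\{u\cap\delta\mid u\in\mathcal{D}_\epsilon,\ \delta\in\acc(u)\}
\]
is a subset of $\CC_\delta$ whose union contains a final segment of $H\cap\delta$. It must then have at least $k$ elements, so $\delta\in\acc(u)$ for every $u\in\mathcal{D}_\epsilon$. Thus Lemma \ref{lem:thread} applies to $B'$.
\end{proof}

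For $S\subseteq\acc(\lambda)$ and $t\in T$, let
\[
N(t,S)=\{\beta\in S\mid \beta>\sup(t)\text{ and there is no }C\in\CC_\beta\text{ with }t\sqsubseteq C\}.
\]

\begin{lem}\label{lem:threshold}
Suppose $\kappa<\lambda$, $S\subseteq\Sigma_\kappa$ is stationary, and $\CC$ has no thread. Then there is $\alpha_0<\lambda$ such that $N(t,S)$ is stationary for every $t\in T$ with $\sup(t)\geq\alpha_0$.
\end{lem}

\begin{proof}
Otherwise there is $T'\subseteq T$ of size $\lambda$ such that $N(t,S)$ is nonstationary for all $t\in T'$. Let $W\subseteq T'$ have size $\kappa$. Since $\kappa<\lambda$, there is $\beta\in S$ such that $\beta>\sup(t)$ and $\beta\notin N(t,S)$ for all $t\in W$. Every element of $W$ lies below an element of $\CC_\beta$. As $|\CC_\beta|<\kappa$, two of them lie below the same element and so are comparable.

The levels of the tree $(T',\sqsubseteq)$ therefore have size less than $\kappa$. This tree has $\lambda$ nodes, each with fewer than $\lambda$ predecessors, so its height is $\lambda$. Lemma \ref{lem:kurepa} now yields a thread through $\CC$, a contradiction.
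\end{proof}

\subsection{Walks}
We use Todorcevic's method of walks on ordinals \cite{Tod87,Tod07}, except that the first step may be taken along any member of $T$. Fix $C_\alpha\in\CC_\alpha$ for each $\alpha\in\acc(\lambda)$, and put $C_0=\emptyset$ and $C_{\alpha+1}=\{\alpha\}$ for $\alpha<\lambda$.

\begin{defn}
Let $C\in T$ and $\xi<\sup(C)$. The \emph{walk from $C$ to $\xi$} is the sequence $\langle(\gamma_i,D_i)\mid i\leq n\rangle$ defined as follows. Let $\gamma_0=\sup(C)$ and $D_0=C$. As long as $\gamma_i>\xi$, let
\[
\gamma_{i+1}=\min(D_i\setminus\xi)\quad\text{and}\quad D_{i+1}=C_{\gamma_{i+1}}.
\]
The ordinals $\gamma_i$ decrease, so the recursion stops at some $n<\omega$ with $\gamma_n=\xi$. If $\xi\in\acc(\lambda)$, let $\ell(\xi,C)$ be the largest element of the finite set
\[
\{0\}\cup\{\sup(D_i\cap\xi)\mid i<n\text{ and }\sup(D_i\cap\xi)<\xi\}.
\]
In particular, $\ell(\xi,C)<\xi$.
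\end{defn}

The function $\ell$ is a form of the characteristic $\lambda_2$ of Rinot \cite{Rinot}, which is itself a variant of a characteristic of Todorcevic. Pressing down on such characteristics is a familiar device; see, for example, \cite{Tod07} and \cite{LHR}. For a different use of walks along square sequences of countable width, see \cite{TPW}.

\begin{lem}\label{lem:walk}
Let $C\in T$.
\begin{enumerate}
\item If $\xi\in\acc(\lambda)$ and $\xi<\beta\in\acc(C)$, then $\ell(\xi,C)=\ell(\xi,C\cap\beta)$.
\item For every $\eta<\lambda$, the set
\[
F=\{\xi\in\acc(\lambda)\mid \eta<\xi<\sup(C)\text{ and }\ell(\xi,C)<\eta\}
\]
is piecewise covered.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The clubs $C$ and $C\cap\beta$ have the same intersection with $\xi$ and the same least element $\geq\xi$. So the two walks to $\xi$ agree after their initial terms, and the initial terms make the same contribution to $\ell$.

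(2) We may assume that $\eta<\sup(C)$. Let $\langle(\gamma_i,D_i)\mid i\leq n\rangle$ be the walk from $C$ to $\eta$, and let $e=\{\gamma_i\mid i\leq n\}$. Since $F\subseteq(\gamma_n,\gamma_0)$, it is enough to show that $F\cap(\gamma_{i+1},\gamma_i)$ is covered for each $i<n$. If $\gamma_i$ is a successor ordinal, this interval is empty. So assume that $\gamma_i$ is a limit ordinal, in which case $D_i\in T$, and let $\xi\in F\cap(\gamma_{i+1},\gamma_i)$.

For $j<i$, we have $\min(D_j\setminus\eta)=\gamma_{j+1}>\xi>\eta$, and hence $\min(D_j\setminus\xi)=\gamma_{j+1}$. The walk from $C$ to $\xi$ therefore begins with $\langle(\gamma_j,D_j)\mid j\leq i\rangle$, and it does not stop there, because $\gamma_i>\xi$. Now $\gamma_{i+1}\in D_i\cap\xi$, so
\[
\sup(D_i\cap\xi)\geq\gamma_{i+1}\geq\eta>\ell(\xi,C).
\]
By the definition of $\ell$, this is possible only if $\sup(D_i\cap\xi)=\xi$. Thus $\xi\in\acc(D_i)$.
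\end{proof}

\section{ZFC results}\label{sec:zfc}

The following lemma underlies all of our results. It converts a question about stationary subsets of $S$ into a question about single ordinals, and it places no restriction on the cofinalities of the points of $S$.

\begin{lem}\label{lem:key}
Suppose $\mu$ is an infinite cardinal and $S\subseteq\Sigma_{\mu^+}$ and $H_0\subseteq S^\lambda_{>\mu}$ are stationary. Then there are a stationary $H\subseteq H_0$ and a sequence $\langle A_\xi\mid\xi\in H\rangle$ of stationary subsets of $S$ such that, for every $C\in T$, the set
\[
F(C)=\{\xi\in H\mid A_\xi\cap\acc(C)\neq\emptyset\}
\]
is piecewise covered.
\end{lem}

\begin{proof}
Fix $\xi\in H_0$. For each $\beta\in S\setminus(\xi+1)$, we have $|\CC_\beta|\leq\mu<\cf(\xi)$, so there is $\eta(\xi,\beta)<\xi$ such that $\ell(\xi,D)<\eta(\xi,\beta)$ for all $D\in\CC_\beta$. Since $\xi<\lambda$, there is a stationary $A_\xi\subseteq S\setminus(\xi+1)$ on which $\beta\mapsto\eta(\xi,\beta)$ is constant, say with value $\eta_\xi$. The map $\xi\mapsto\eta_\xi$ is regressive, so it takes a constant value $\eta$ on some stationary $H\subseteq H_0$.

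Let $C\in T$ and $\xi\in F(C)$, and choose $\beta\in A_\xi\cap\acc(C)$. Then $\eta<\xi<\beta<\sup(C)$ and $C\cap\beta\in\CC_\beta$. By Lemma \ref{lem:walk}(1),
\[
\ell(\xi,C)=\ell(\xi,C\cap\beta)<\eta.
\]
Thus $F(C)$ is a subset of the set shown to be piecewise covered in Lemma \ref{lem:walk}(2).
\end{proof}

\subsection{Countable width}
We begin with the case singled out in \cite[Question 2]{HLH}, where Lemma \ref{lem:key} can be applied directly.

\begin{proof}[Proof of Theorem \ref{thm:countable}]
Let $\CC$ be a $\square(\lambda,\omega)$-sequence, and let $S\subseteq\lambda$ be stationary. Apply Lemma \ref{lem:key} to $\mu=\omega$, $S\cap\acc(\lambda)$, and $H_0=S^\lambda_{\omega_1}$, obtaining $H$ and $\langle A_\xi\mid\xi\in H\rangle$. By Lemma \ref{lem:finite} with $\kappa=\omega_1$, there is $\epsilon\in S^\lambda_\omega\cap\acc(H)$ such that no final segment of $H\cap\epsilon$ is contained in the union of finitely many members of $\CC_\epsilon$. Write $\CC_\epsilon=\{u_n\mid n<\omega\}$, allowing repetitions, and choose an increasing sequence $\langle\xi_n\mid n<\omega\rangle$, cofinal in $\epsilon$, such that
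\[
\xi_n\in H\setminus(u_0\cup\dots\cup u_n)\quad\text{for all }n<\omega.
\]

\begin{claim}\label{claim:finite}
For every $C\in T$, the set $\acc(C)$ meets $A_{\xi_n}$ for only finitely many $n$.
\end{claim}

\begin{proof}
Suppose that $\xi_n\in F(C)$ for infinitely many $n$. Since $F(C)$ is piecewise covered, there are $\zeta<\epsilon$ and $D\in T$ with $F(C)\cap(\zeta,\epsilon)\subseteq\acc(D)$. Then $D$ contains infinitely many of the $\xi_n$. In particular, $D\cap\epsilon$ is unbounded in $\epsilon$, so $D\cap\epsilon=u_m$ for some $m$. But $\xi_n\notin u_m$ for all $n\geq m$.
\end{proof}

It remains to make the sets disjoint. Split $A_{\xi_0}$ into disjoint stationary sets $P$ and $Q$. For every $n>0$, at least one of $A_{\xi_n}\setminus P$ and $A_{\xi_n}\setminus Q$ is stationary, so we may assume that $A_{\xi_n}\setminus P$ is stationary for infinitely many $n>0$. Put $S_0=P$, and repeat the argument with these infinitely many sets $A_{\xi_n}\setminus P$. Continuing in this way, we obtain $n_0<n_1<\cdots$ and pairwise disjoint stationary sets $S_k\subseteq A_{\xi_{n_k}}$. Finally, add $S\setminus\bigcup_{k<\omega}S_k$ to $S_0$. If $\gamma<\lambda$ has uncountable cofinality, then by Claim \ref{claim:finite} the club $\acc(C_\gamma)$ meets only finitely many of the $S_k$.
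\end{proof}

\subsection{Arbitrary width}
For larger widths we use the following consequence of Lemma \ref{lem:key}.

\begin{lem}\label{lem:covered}
Suppose $\nu<\kappa<\lambda$ are infinite cardinals, $S\subseteq\Sigma_\kappa$ is stationary, and $\CC$ avoids no family of at most $\nu$ stationary subsets of $S$. Let $B$ be a stationary set that is contained either in $S^\lambda_{\geq\kappa}$ or in $S^\lambda_{\leq\nu}$. Then there is a stationary $H^*\subseteq B$ all of whose subsets of size at most $\nu$ are covered.
\end{lem}

\begin{proof}
Since $\omega<\kappa<\lambda$, we may shrink $S$ so that $S\subseteq\Sigma_{\mu^+}$ for some infinite $\mu<\kappa$. Note that $\mu^+<\lambda$. Let $H_0=B$ if $B\subseteq S^\lambda_{\geq\kappa}$, and let $H_0=S^\lambda_{\mu^+}$ otherwise. Let $H$ and $\langle A_\xi\mid\xi\in H\rangle$ be given by Lemma \ref{lem:key}.

\begin{claim}
There is $\zeta<\lambda$ such that every subset of $H\setminus\zeta$ of size at most $\nu$ is covered.
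\end{claim}

\begin{proof}
Suppose not. Since $\nu<\lambda$, we can recursively choose ordinals $\zeta_0<\zeta_1<\cdots<\lambda$ and sets $F_n\subseteq H\cap[\zeta_n,\zeta_{n+1})$ such that $|F_n|\leq\nu$ and $F_n$ is not covered. Let $F=\bigcup_{n<\omega}F_n$. By hypothesis, $\CC$ does not avoid $\{A_\xi\mid\xi\in F\}$, so $F\subseteq F(C)$ for some $C\in T$. Let $e$ be a finite set witnessing that $F(C)$ is piecewise covered. For some $n$, the interval $[\zeta_n,\zeta_{n+1})$ is disjoint from $e$. Then $F_n$ is covered, a contradiction.
\end{proof}

Fix such a $\zeta$. If $B\subseteq S^\lambda_{\geq\kappa}$, then $H^*=H\setminus\zeta$ is as required. If $B\subseteq S^\lambda_{\leq\nu}$, let $H^*=B\cap\acc(H\setminus\zeta)$. Given $F\subseteq H^*$ of size at most $\nu$, choose $F'\subseteq H\setminus\zeta$ of size at most $\nu$ that contains a cofinal subset of each element of $F$, as well as an ordinal above $\sup(F)$. There is $D\in T$ with $F'\subseteq\acc(D)$, and then $F\subseteq\acc(D)$.
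\end{proof}

We can now answer \cite[Question 1]{HLH}. Once Lemma \ref{lem:covered} is available, the argument ends in the same way as the proof of \cite[Theorem 2.13]{HLH}.

\begin{thm}\label{thm:avoid}
Suppose $\kappa<\lambda$ is uncountable and $\CC$ has no thread. Then there is an infinite cardinal $\nu<\kappa$ such that, for every stationary $S\subseteq\Sigma_\kappa$, $\CC$ avoids a family of at most $\nu$ stationary subsets of $S$.
\end{thm}

\begin{proof}
We may assume that $\Sigma_\kappa$ is stationary. Since $\kappa<\lambda$, there are an infinite cardinal $\nu<\kappa$ and a stationary $B\subseteq\Sigma_\kappa$ such that:
\begin{itemize}
\item $|\CC_\delta|\leq\nu$ for all $\delta\in B$;
\item either $B\subseteq S^\lambda_{\geq\kappa}$ or $B\subseteq S^\lambda_{\leq\nu}$.
\end{itemize}
Suppose that some stationary $S\subseteq\Sigma_\kappa$ is a counterexample for this $\nu$. By Lemma \ref{lem:covered}, there is a stationary $H\subseteq B$ all of whose subsets of size at most $\nu$ are covered.

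\begin{claim}
For every $\delta\in H$, there is $u\in\CC_\delta$ with $H\cap\delta\subseteq\acc(u)$.
\end{claim}

\begin{proof}
If this fails for $\delta$, choose $\xi_u\in(H\cap\delta)\setminus\acc(u)$ for each $u\in\CC_\delta$. The set $\{\xi_u\mid u\in\CC_\delta\}\cup\{\delta\}$ has size at most $\nu$, so it is contained in $\acc(D)$ for some $D\in T$. Then $u=D\cap\delta$ belongs to $\CC_\delta$ and $\xi_u\in\acc(u)$, which is a contradiction.
\end{proof}

By Lemma \ref{lem:thread}, $\CC$ has a thread, contrary to hypothesis.
\end{proof}

\begin{rem}
Conversely, if $\CC$ avoids a family $\mathcal{S}$ of fewer than $\lambda$ stationary sets, then $\CC$ has no thread: given a thread $D$, the set $\acc(D\cap\gamma)$ would meet every member of $\mathcal{S}$ for all large $\gamma\in\acc(D)$. So, when $\Sigma_\kappa$ is stationary, Theorem \ref{thm:avoid} characterizes the absence of a thread. The same argument shows that $\CC$ has no thread in any outer model in which $\lambda$ is still a regular cardinal and the members of $\mathcal{S}$ are still stationary.
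\end{rem}

\subsection{Singular width}
If $\kappa=\mu^+$ and $\mu$ is singular, then Theorem \ref{thm:avoid} provides a family of at most $\mu$ sets. We now show that fewer than $\mu$ sets suffice to violate simultaneous reflection. Reflection is used twice, first to pass to small subsets of the levels of $\CC$ and then to reach a contradiction from them. This two-stage plan is modelled on the proof by Magidor and Shelah \cite{MS} of the tree property at the successor of a singular limit of strongly compact cardinals.

\begin{thm}\label{thm:singular}
Suppose $\mu$ is a singular cardinal, $\mu^+<\lambda$, and $\CC$ has no thread. Then there is an infinite regular $\theta<\mu$ such that $\Refl(\theta,S)$ fails for every stationary $S\subseteq\Sigma_{\mu^+}$.
\end{thm}

\begin{proof}
Let $\kappa=\mu^+$. We may assume that $\Sigma_\kappa$ is stationary. No ordinal has cofinality $\mu$, so we can fix a regular $\nu$ with $\cf(\mu)\leq\nu<\mu$ and a stationary $B\subseteq\Sigma_\kappa$ that is contained either in $S^\lambda_{\geq\kappa}$ or in $S^\lambda_{\leq\nu}$. If $\Refl(\nu,S)$ fails for every stationary $S\subseteq\Sigma_\kappa$, we are done. Otherwise, Lemma \ref{lem:covered} gives a stationary $H\subseteq B$ all of whose subsets of size at most $\nu$ are covered.

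For $\alpha\in H$, call a set $X\subseteq\CC_\alpha$ \emph{large} if, for every $F\subseteq H$ of size at most $\nu$, there is $D\in T$ such that $F\cup\{\alpha\}\subseteq\acc(D)$ and $D\cap\alpha\in X$. By the choice of $H$, the set $\CC_\alpha$ itself is large.

\begin{claim}\label{claim:large}
Let $\alpha\in H$, and let $X\subseteq\CC_\alpha$ be large.
\begin{enumerate}
\item $X$ has a large subset of size less than $\mu$.
\item If $\alpha<\delta\in H$, then $\{u\in\CC_\delta\mid u\cap\alpha\in X\}$ is large.
\end{enumerate}
\end{claim}

\begin{proof}
(1) Since $|X|\leq\mu$ and $\cf(\mu)\leq\nu$, we can write $X=\bigcup_{i<\nu}X^i$ with $|X^i|<\mu$ for all $i$. If, for every $i$, some set $F_i$ witnessed that $X^i$ is not large, then $\bigcup_{i<\nu}F_i$ would witness that $X$ is not large.

(2) Given $F\subseteq H$ of size at most $\nu$, apply the largeness of $X$ to $F\cup\{\delta\}$. The resulting $D$ satisfies $D\cap\delta\in\CC_\delta$ and $(D\cap\delta)\cap\alpha\in X$.
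\end{proof}

Using Claim \ref{claim:large}, choose for each $\alpha\in H$ a large set $X_\alpha\subseteq\CC_\alpha$ of size less than $\mu$. Then choose, for each $\delta\in H\setminus(\alpha+1)$, a large set
\[
Y_{\alpha,\delta}\subseteq\{u\in\CC_\delta\mid u\cap\alpha\in X_\alpha\}
\]
of size less than $\mu$. As $\lambda$ is regular and $\mu<\lambda$, for each $\alpha\in H$ there is an infinite cardinal $\chi_\alpha<\mu$ such that $|X_\alpha|\leq\chi_\alpha$ and $|Y_{\alpha,\delta}|\leq\chi_\alpha$ for unboundedly many $\delta\in H$. For the same reason, there are $\chi<\mu$ and an unbounded $H'\subseteq H$ such that $\chi_\alpha=\chi$ for all $\alpha\in H'$.

\begin{claim}\label{claim:extend}
Suppose $\alpha\in H'$, $\alpha<\gamma\in\acc(H)$, and $\cf(\gamma)>\chi$. Then there is $C\in\CC_\gamma$ with $C\cap\alpha\in X_\alpha$.
\end{claim}

\begin{proof}
Fix $\delta\in H$ above $\gamma$ with $|Y_{\alpha,\delta}|\leq\chi$. Applying the largeness of $Y_{\alpha,\delta}$ to singletons, we see that $H\cap\gamma\subseteq\bigcup Y_{\alpha,\delta}$. Since $H\cap\gamma$ is unbounded in $\gamma$ and $\cf(\gamma)>\chi$, there is $u\in Y_{\alpha,\delta}$ such that $u\cap\gamma$ is unbounded in $\gamma$. Then $C=u\cap\gamma$ is as required.
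\end{proof}

Let $\theta=\chi^+$. This is a regular cardinal below $\mu$. Let $S\subseteq\Sigma_\kappa$ be any stationary set. By Lemma \ref{lem:threshold}, there is $\alpha\in H'$ such that $N(t,S)$ is stationary for every $t\in\CC_\alpha$. By Solovay's splitting theorem, there are pairwise disjoint stationary sets $\langle R_i\mid i<\theta\rangle$ contained in $(S\cap\acc(H))\setminus(\alpha+1)$. We show that the family
\[
\{N(t,S)\mid t\in X_\alpha\}\cup\{R_i\mid i<\theta\},
\]
which has size $\theta$, does not reflect simultaneously.

Suppose that all of its members reflect at $\gamma$. Because $R_0$ reflects at $\gamma$, we have $\alpha<\gamma\in\acc(H)$. A club in $\gamma$ of order type $\cf(\gamma)$ meets each of the disjoint sets $R_i$, so $\cf(\gamma)\geq\theta>\chi$. By Claim \ref{claim:extend}, there is $C\in\CC_\gamma$ such that $t=C\cap\alpha$ belongs to $X_\alpha$. Since $N(t,S)$ reflects at $\gamma$, there is $\beta\in\acc(C)\cap N(t,S)$. But then $C\cap\beta\in\CC_\beta$ and $t\sqsubseteq C\cap\beta$, contrary to the definition of $N(t,S)$.
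\end{proof}

Combining the last two theorems gives the local form of our main result.

\begin{thm}\label{thm:local}
Suppose $\kappa<\lambda$ is uncountable and $\CC$ has no thread. Then there is an infinite regular $\theta<\kappa$ such that $\Refl(\theta,S)$ fails for every stationary $S\subseteq\Sigma_\kappa$.
\end{thm}

\begin{proof}
If $\kappa$ is the successor of a singular cardinal, apply Theorem \ref{thm:singular}. Otherwise, let $\nu<\kappa$ be given by Theorem \ref{thm:avoid}. Take $\theta=\nu$ if $\nu$ is regular, and $\theta=\nu^+$ if $\nu$ is singular. In either case $\theta<\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\CC$ is a $\square(\lambda,{<}\kappa)$-sequence, then $\Sigma_\kappa=\acc(\lambda)$. Let $\theta$ be given by Theorem \ref{thm:local}. For every stationary $S\subseteq\lambda$, the principle $\Refl(\theta,S\cap\acc(\lambda))$ fails, and hence so does $\Refl(\theta,S)$.
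\end{proof}

We record two consequences. The first applies to sequences whose width is not bounded below $\lambda$, and shows that reflection forces them to be wide almost everywhere on $S$.

\begin{cor}
Suppose $\lambda\geq\omega_2$, $S\subseteq\acc(\lambda)$ is stationary, and $\Refl(\theta,S)$ holds for every regular $\theta$ with $\theta^+<\lambda$. If $\CC$ has no thread, then $|\CC_\beta|\geq|\beta|$ for all but nonstationarily many $\beta\in S$.
\end{cor}

\begin{proof}
Otherwise, by Fodor's Lemma, there are a cardinal $\mu$ and a stationary $S'\subseteq S\setminus\omega_1$ such that $|\CC_\beta|=\mu<|\beta|$ for all $\beta\in S'$. Let $\kappa=\max(\mu^+,\omega_1)$. Then $\kappa<\lambda$ and $S'\subseteq\Sigma_\kappa$. By Theorem \ref{thm:local}, $\Refl(\theta,S')$ fails for some regular $\theta$ with $\theta^+\leq\kappa$, contrary to hypothesis.
\end{proof}

The second concerns diagonal reflection. The principle $\DSR(1,S)$ says that, for every sequence $\langle S_\alpha\mid\alpha<\lambda\rangle$ of stationary subsets of $S$, there is $\gamma\in S^\lambda_{>\omega}$ such that $S_\alpha$ reflects at $\gamma$ for club many $\alpha<\gamma$. It implies $\Refl(\omega,S)$ by \cite[Lemma 2.5]{FLH}. Theorem \ref{thm:main} thus yields the following, for which the theorem of Fuchs requires countably many sets at each index $\alpha$.

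\begin{cor}
If $\lambda\geq\omega_2$ and $\DSR(1,S)$ holds for some stationary $S\subseteq\lambda$, then $\square(\lambda,\omega)$ fails. \qed
\end{cor}

\section{Consistency results}\label{sec:consistency}

No new forcing is needed to see that Theorem \ref{thm:main} is optimal. Following \cite{HLH}, let $\Refl^*({<}\kappa,S)$ be the statement that $\Refl({<}\kappa,S)$ holds after every $\lambda$-directed closed forcing of size at most $\lambda$.

\begin{thm}[{\cite[Theorem 4.11]{HLH}}]\label{thm:indexed}
Suppose $\lambda^{<\lambda}=\lambda$, $\theta<\lambda$ is infinite and regular, $S\subseteq\lambda$ is stationary, and $\Refl^*({<}\theta,S)$ holds. Then $\square(\lambda,\theta)$ and $\Refl({<}\theta,S)$ hold together in a forcing extension that preserves all cofinalities and cardinalities $\leq\lambda$.
\end{thm}

\begin{cor}\label{cor:exact}
Suppose $\lambda^{<\lambda}=\lambda$, $\kappa<\lambda$ is uncountable, $S\subseteq\lambda$ is stationary, and $\Refl^*({<}\kappa,S)$ holds. For every infinite cardinal $\nu\leq\lambda$, the following are equivalent.
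\begin{enumerate}
\item There is a forcing extension, preserving all cofinalities and cardinalities $\leq\lambda$, in which $S$ is stationary and both $\square(\lambda,{<}\kappa)$ and $\Refl({<}\nu,S)$ hold.
\item There is a regular cardinal $\theta$ with $\nu\leq\theta<\kappa$.
\end{enumerate}
\end{cor}

\begin{proof}
Assume (1), and apply Theorem \ref{thm:main} in the extension. We obtain a regular $\theta<\kappa$ for which $\Refl(\theta,S)$ fails there, so $\theta\geq\nu$. Conversely, if $\theta$ is as in (2), then the extension given by Theorem \ref{thm:indexed} witnesses (1).
\end{proof}

Starting from a weakly compact cardinal, the hypotheses of Corollary \ref{cor:exact} can be arranged with $S=S^\lambda_\omega$ and with $\lambda$ either inaccessible or the successor of a prescribed regular, uncountable cardinal; see \cite[Theorem 3.22]{HLH} and \cite[\S3.1]{FLH}. For example, $\square(\aleph_{\omega+2},\aleph_\omega)$ implies that, for some $n<\omega$, $\Refl(\aleph_n,S)$ fails for all stationary $S\subseteq\aleph_{\omega+2}$, but no bound on $n$ can be proved.

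\begin{rem}
The assumption $\kappa<\lambda$ in Theorem \ref{thm:main} cannot be dropped. After the L\'evy collapse of a weakly compact cardinal to $\omega_2$ with countable conditions, $\Refl(\omega_1,S^{\omega_2}_\omega)$ holds by the argument of Baumgartner \cite{Baumgartner}, and $\square(\omega_2,\omega_1)$ holds because CH does. Likewise, Theorem \ref{thm:singular} does not extend to $\lambda=\mu^+$: by \cite[Theorem 12.1]{CFM}, the weak square principle at $\aleph_\omega$, which implies $\square(\aleph_{\omega+1},\aleph_\omega)$, is consistent with $\Refl({<}\aleph_\omega,S^{\aleph_{\omega+1}}_\omega)$, relative to large cardinals.
\end{rem}

\section{Open questions}\label{sec:questions}

We do not know whether Theorem \ref{thm:countable} has an analogue for uncountable widths.

\begin{question}
Suppose $\mu$ is uncountable, $\mu^+<\lambda$, $\square(\lambda,\mu)$ holds, and $S\subseteq\lambda$ is stationary. Must there be an infinite regular $\theta\leq\mu$ and $\theta$ many stationary subsets of $S$ of which fewer than $\theta$ reflect at any given ordinal?
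\end{question}

The models of Theorem \ref{thm:indexed} satisfy the indexed principle $\square^{\mathrm{ind}}(\lambda,\theta)$ of \cite{HLH}. It would be interesting to know whether this is the only way to attain the bound of Corollary \ref{cor:exact}.

\begin{question}
Suppose $\theta$ is infinite and regular, $\theta^+<\lambda$, and $\square(\lambda,\theta)$ holds together with $\Refl({<}\theta,S)$ for some stationary $S\subseteq\lambda$. Does $\square^{\mathrm{ind}}(\lambda,\theta)$ hold?
\end{question}

\begin{thebibliography}{99}

\bibitem{Baumgartner}
J.~E. Baumgartner, \emph{A new class of order types}, Ann. Math. Logic \textbf{9} (1976), 187--222.

\bibitem{CFM}
J.~Cummings, M.~Foreman, and M.~Magidor, \emph{Squares, scales and stationary reflection}, J. Math. Log. \textbf{1} (2001), 35--98.

\bibitem{Fuchs}
G.~Fuchs, \emph{Diagonal reflections on squares}, Arch. Math. Logic \textbf{58} (2019), 1--26.

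\bibitem{FLH}
G.~Fuchs and C.~Lambie-Hanson, \emph{Separating diagonal stationary reflection principles}, J. Symb. Log. \textbf{86} (2021), 262--292; arXiv:2002.12862.

\bibitem{HLH}
Y.~Hayut and C.~Lambie-Hanson, \emph{Simultaneous stationary reflection and square sequences}, J. Math. Log. \textbf{17} (2017), no.~2, 1750010; arXiv:1603.05556.

\bibitem{Jech}
T.~Jech, \emph{Set theory}, third millennium ed., Springer, Berlin, 2003.

\bibitem{Kurepa}
D.~Kurepa, \emph{Ensembles ordonn\'es et ramifi\'es}, Publ. Math. Univ. Belgrade \textbf{4} (1935), 1--138.

\bibitem{LHR}
C.~Lambie-Hanson and A.~Rinot, \emph{Knaster and friends II: The C-sequence number}, J. Math. Log. \textbf{21} (2021), 2150002; arXiv:1912.03342.

\bibitem{LHRZ}
C.~Lambie-Hanson, A.~Rinot, and J.~Zhang, \emph{Squares, ultrafilters and forcing axioms}, arXiv:2401.15693.

\bibitem{MS}
M.~Magidor and S.~Shelah, \emph{The tree property at successors of singular cardinals}, Arch. Math. Logic \textbf{35} (1996), 385--404.

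\bibitem{Rinot}
A.~Rinot, \emph{Chain conditions of products, and weakly compact cardinals}, Bull. Symb. Log. \textbf{20} (2014), 293--314.

\bibitem{Susice}
J.~Susice, \emph{The special Aronszajn tree property at $\kappa^+$ and $\square_{\kappa,2}$}, arXiv:1902.00108.

\bibitem{Tod87}
S.~Todorcevic, \emph{Partitioning pairs of countable ordinals}, Acta Math. \textbf{159} (1987), 261--294.

\bibitem{Tod07}
S.~Todorcevic, \emph{Walks on ordinals and their characteristics}, Progress in Mathematics, vol.~263, Birkh\"auser, Basel, 2007.

\bibitem{TPW}
V.~Torres-P\'erez and L.~Wu, \emph{The P-ideal dichotomy and the failure of two-cardinal square principles}, arXiv:2611.05198.

\end{thebibliography}

\end{document}
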